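\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sinc}{\operatorname{sinc}}

\title{Optimal increasing stability in acoustic and elastic inverse source problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact order of stability in the inverse source problems for the Helmholtz equation and the Lam\'e system with Dirichlet data at wave numbers $0<k<K$. Apart from a Lipschitz term, the error is a negative power of $K+E/\ln(e+E/K)$, where $E$ is the logarithm of the ratio of the a priori bound to the noise. We construct sources that attain this bound. The same rate holds in nontrapping media and, if the domain is star-shaped, in every smooth medium. The proofs use a Carleman estimate applied to a high power of the resolvent, bounds for the exterior Dirichlet problem, and finite speed of propagation.
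\end{abstract}

\section{Introduction}

A source of acoustic or elastic waves lies in a bounded domain $\Omega$, and one wants to find it from the pressure or the displacement recorded on $\partial\Omega$. Such problems occur in acoustic imaging, antenna design and seismology. One wave number does not determine the source, but an interval $(0,K)$ of wave numbers does. For fixed $K$ the stability is only logarithmic, and it is known to improve as $K$ grows. Here we find the exact rate of this improvement. We also show that the rate is the same in inhomogeneous media, including those that trap waves.

Throughout, $\Omega\subset\R^3$ is a bounded domain with $C^2$ boundary, outer unit normal $\nu$ and connected exterior $D=\R^3\setminus\overline\Omega$. We call $\Omega$ \emph{star-shaped} if $x\cdot\nu>0$ on $\partial\Omega$ for some choice of the origin. The norms of $H^l(\R^3)$ and $L^2(G)$ are written $\|\cdot\|_{(l)}$ and $\|\cdot\|_G$. Two real numbers $0\le r<s$ are fixed. Positive constants $C,c$ depend only on $\Omega$, the medium, $r$ and $s$.

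An acoustic medium is described by the operator
\[
Pu=-\rho^{-1}\dv(a\nabla u)+qu .
\]
Here $\rho>0$, $q\ge0$ and the symmetric positive definite matrix $a$ are real and smooth on $\R^3$, with $\rho=1$, $q=0$, $a=I$ in $D$. The medium is \emph{homogeneous} if the coefficients are constant on $\R^3$. Let $u(x,k)$ be the solution of
\begin{equation}\label{H}
(P-k^2)u=f_1+ikf_0\quad\text{in }\R^3
\end{equation}
that satisfies the Sommerfeld radiation condition. A \emph{source} is a pair $f=(f_0,f_1)$ of real distributions supported in $\overline\Omega$. We measure sources and data by
\[
|f|_l^2=\|f_0\|_{(l)}^2+\|f_1\|_{(l-1)}^2,\qquad
\cE(f;K_*,K)^2=\int_{K_*}^K(1+k^2)^r\|u(\cdot,k)\|_{\partial\Omega}^2\,dk,
\]
and we write $\cE(f)=\cE(f;0,K)$. For $K\ge1$ and $\varepsilon,M>0$ put
\[
E=\ln\Big(e+\frac M\varepsilon\Big),\qquad N=\frac{E}{\ln(e+E/K)} .
\]
The medium is \emph{nontrapping} if there is $T>0$ such that every solution of $\partial_t^2U+PU=0$ with initial data supported in $\overline\Omega$ is smooth near $\overline\Omega\times[T,\infty)$. Homogeneous media are nontrapping by Huygens' principle. By propagation of singularities, so are media in which all rays escape.

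\begin{theorem}\label{thm1}
Let $K\ge1$ and $\varepsilon,M>0$.

{\rm(a)} For every medium and every $\Omega$, all sources with $|f|_s\le M$ and $\cE(f)\le\varepsilon$ satisfy
\begin{equation}\label{log}
|f|_r\le \frac{CM}{N^{s-r}} .
\end{equation}

{\rm(b)} If the medium is nontrapping or $\Omega$ is star-shaped, these sources also satisfy
\begin{equation}\label{main}
|f|_r\le C\Big(\varepsilon+\frac{M}{(K+N)^{s-r}}\Big).
\end{equation}

{\rm(c)} For every medium and every $\Omega$ there is a source with $f_0=0$, $f_1\in C_0^\infty(\Omega)$, $|f|_s\le M$, $\cE(f)\le\varepsilon$ and
\begin{equation}\label{lower}
|f|_r\ge\frac{cM}{(K+N)^{s-r}} .
\end{equation}
If the medium is homogeneous and $\varepsilon\le M$, it can be chosen so that $|f|_r\ge c\big(\varepsilon+M(K+N)^{r-s}\big)$.
\end{theorem}

An elastic medium is described by
\begin{equation}\label{Lame}
P{\bf u}=-\rho^{-1}\Big(\dv\big(\mu(\nabla{\bf u}+\nabla{\bf u}^T)\big)+\nabla(\lambda\dv{\bf u})\Big),
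\end{equation}
where $\rho,\lambda,\mu$ are smooth on $\R^3$ and constant in $D$. We assume that $\rho$, $\mu$ and $\lambda+\mu$ are positive. If the medium is not homogeneous, we also assume $3\lambda+2\mu>0$. Put $c_p^2=(\lambda+2\mu)/\rho$ and $c_s^2=\mu/\rho$. The displacement ${\bf u}$ solves \eqref{H} with vector sources, and its pressure and shear parts satisfy the Sommerfeld conditions with wave numbers $k/c_p$ and $k/c_s$. All other definitions are unchanged.

\begin{theorem}\label{thm2}
All statements of Theorem \ref{thm1} hold for the elasticity operator \eqref{Lame}.
\end{theorem}

In a homogeneous medium, therefore, the right side of \eqref{main} is the modulus of continuity of the problem, up to constant factors. This holds for every $\Omega$, every $K\ge1$ and every $\varepsilon\le M$. In any medium \eqref{log} is optimal when $E\ge K$, and the second term of \eqref{main} is always optimal. The next theorem shows what happens without the low wave numbers.

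\begin{theorem}\label{thm3}
The following statements hold for both acoustic and elastic waves.

{\rm(a)} There is $C_0$ such that, if $E\ge C_0K$, then \eqref{log} holds for all sources with $|f|_s\le M$ and $\cE(f;K/2,K)\le\varepsilon$.

{\rm(b)} In a homogeneous medium, for every large $K$ there is a source with $|f|_s\le1$, $|f|_r\ge c$ and $\cE(f;K/2,K)\le e^{-cK}$.
\end{theorem}

Uniqueness from many wave numbers was proved by Eller and Valdivia \cite{EV}, and increasing stability by Bao, Lin and Triki \cite{BLT} and by Cheng, Isakov and Lu \cite{CIL}. Data on a sphere were treated in \cite{LY} and, for elasticity, in \cite{BLZ}. Our starting point is the paper of Entekhabi and Isakov \cite{EI}, who used Dirichlet data on an arbitrary $\partial\Omega$ in a homogeneous medium. For $(r,s)=(0,1)$ and $(1,2)$ their acoustic bounds have the form \eqref{main} with $K^{2/3}|\ln\varepsilon|^{1/4}$ in place of $K+N$. Since
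\[
K+N\ge c_\tau K^{1-\tau}E^\tau\quad\text{for every }0\le\tau<1,
\]
\eqref{main} improves both exponents (in the usual normalization $\varepsilon<1\le M$). It also needs no tangential derivatives of the data, and it removes the extra smoothness that \cite{EI} requires of elastic sources. The conclusion of \cite{EI} raises the questions of nontrapping variable coefficients and of the band $(K/2,K)$. Theorems \ref{thm1} and \ref{thm2} answer the first, and Theorem \ref{thm3}(b) answers the second in the negative.

Sharper continuation results are known when the data give the spatial Fourier transform of the source. For Fourier data on a cube, Isaev and Novikov \cite{IN} obtained the rate $K^{1-\tau}E^\tau$, $\tau<1$, with a H\"older first term. They also gave examples of exponential instability; see also \cite{KSZ}. The closest result is due to Qiu, Xu, R.~Zhao and Y.~Zhao \cite{QXZZ}. For the diffusion equation with constant coefficients they proved an upper bound of the form \eqref{log}, with $\sqrt K$ in place of $K$, by polynomial interpolation of the Fourier--Laplace transform. Thus the function $N$ is not new, and Lemma \ref{cont} below is an analogue of their interpolation lemma for variable coefficients. The same scale appears in the decay of the prolate spheroidal eigenvalues \cite{W}.

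In inhomogeneous media the usual method is analytic continuation in a strip free of resonances \cite{LZZ,QXZ}. It requires such a strip, and it gives powers of $\ln E$ rather than of $E$. The bound of \cite{QXZZ} for variable diffusion coefficients is also a power of $\ln E$. As far as we know, the optimal bounds \eqref{main} and \eqref{lower} are new even in homogeneous media, and no bound of the order \eqref{log} was known for variable coefficients.

The new step is to continue the data only to a disc around the point $iK$, so that resonances play no role. Cauchy's formula then shows that a high power of the resolvent, applied to the source, is small outside $\Omega$. A Poincar\'e inequality of high order carries this smallness into $\Omega$. We prove that inequality by adding a variable and using a Carleman estimate, following Lebeau and Robbiano \cite{LR}. Other borrowed tools are credited where they are used.

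Section \ref{ac} contains the proofs for acoustic waves. Section \ref{el} verifies the few steps that depend on the equation being scalar. Section \ref{concl} lists what remains open.

\section{Increasing stability for acoustic waves}\label{ac}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ denote the scalar product and norm of $L^2(\R^3,\rho\,dx)$. In this space $P$ is self-adjoint and nonnegative. Put $\Lambda=(1+P)^{1/2}$, and let $\sigma\ge0$ denote the spectral variable of $\sqrt P$. We use three standard facts; see \cite[Chapter 4]{DZ} for the second.
\begin{itemize}
\item[(P1)] For each real $l$, the norms $\|\Lambda^lg\|$ and $\|g\|_{(l)}$ are equivalent.
\item[(P2)] The resolvent $\cR(k)=(P-k^2)^{-1}$, $\im k>0$, extends meromorphically to $\mathbb C$ as a map $H^l_{\rm comp}\to H^{l+2}_{\rm loc}$. It has no poles on $\R\setminus\{0\}$, and $u(\cdot,k)=\cR(k)(f_1+ikf_0)$.
\item[(P3)] There is $c_*$ such that $\cos(t\sqrt P)$ enlarges supports by at most $c_*|t|$.
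\end{itemize}
By (P1) we may, and do, take $|f|_l^2=\|\Lambda^lf_0\|^2+\|\Lambda^{l-1}f_1\|^2$. In all the lemmas, $f_0,f_1\in C_0^\infty(\Omega)$ are real. Then $u(\cdot,-k)=\overline{u(\cdot,k)}$ for real $k\ne0$, and for $\im k>0$
\begin{equation}\label{U}
u(\cdot,k)=\int_0^\infty e^{ikt}U(t)\,dt,\qquad U(t)=-\cos(t\sqrt P)f_0+\frac{\sin(t\sqrt P)}{\sqrt P}f_1 .
\end{equation}

Let $B_R=\{|x|<R\}$. Fix $R$ with $\overline\Omega\subset B_{R/4}$, and put $A=B_{2R}\setminus\overline{B_R}$. Suppose $k>0$, $g\in C_0^\infty(\Omega)$ and $v=\cR(k)g$, and let $v_\infty$ be the far field pattern, so that $v\sim|x|^{-1}e^{ik|x|}v_\infty$. Apply Green's formula first in large balls, and then with a cutoff in $C_0^\infty(B_{2R})$ equal to $1$ on $B_R$. This gives
\begin{equation}\label{flux}
k\|v_\infty\|_{S^2}^2=\im(v,g)\le C\|v\|_A\|\nabla v\|_A .
\end{equation}

The first lemma concerns only the exterior, and we prove it for systems at once. Let $P_0=-\sum a_{jl}\partial_j\partial_l$, where $a_{jl}=a_{lj}$ are constant real symmetric matrices and $p(\xi)=\sum a_{jl}\xi_j\xi_l$ is positive definite for $\xi\ne0$. In $D$ both of our operators have this form. For the Laplacian, part (b) goes back to Morawetz \cite{Mo}. To allow several wave speeds we combine her multiplier with the translation representation of Lax and Phillips \cite{LP}.

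\begin{lemma}\label{ext}
Let $v\in H^2(D)$.

{\rm(a)} If $\im k\ge1/2$, then $\|v\|_D\le C\big(\|v\|_{\partial\Omega}+\|(P_0-k^2)v\|_D\big)$.

{\rm(b)} Let $\Omega$ be star-shaped and let $z=\omega^2+i\gamma$, with $\omega\ge1$ and $0<\gamma\le1$. If $(P_0-z)v=0$ in $D$, then $\|v\|_{D\cap B_{3R}}\le C\|v\|_{\partial\Omega}$.
\end{lemma}

\begin{proof}
In (a) put $z=k^2$. For $F\in L^2(D)$ let $w\in H^2(D)\cap H^1_0(D)$ solve $(P_0-z)w=F$. In this proof, unmarked norms and scalar products of $w$ and $F$ are taken over $D$. Green's formula gives
\[
\Big|\int_Dv\cdot F\Big|\le\|w\|\,\|(P_0-z)v\|_D+C\|v\|_{\partial\Omega}\|\partial_\nu w\|_{\partial\Omega}.
\]
So it suffices to prove $\|\partial_\nu w\|_{\partial\Omega}\le C\|F\|$, together with $\|w\|\le C\|F\|$ in case (a). In case (b) we may assume that $F$ is supported in $\overline{B_{3R}}$. For a real $C^1$ vector field $X$, integration by parts gives the Rellich identity
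\begin{equation}\label{rellich}
\begin{split}
2\re(P_0w,X\cdot\nabla w)={}&\int_{\partial\Omega}(X\cdot\nu)\,p(\nu)\partial_\nu w\cdot\partial_\nu\bar w\\
&+\sum_{j,l}\int_D\Big(2\re\big(a_{jl}\partial_lw\cdot(\partial_jX\cdot\nabla)\bar w\big)-(\dv X)\,a_{jl}\partial_lw\cdot\partial_j\bar w\Big).
\end{split}
\end{equation}

(a) For $\sigma\ge0$ we have $|\sigma^2-k^2|\ge\max(\sigma,|k|)\im k$. The spectral theorem for the Dirichlet problem then gives $|k|\|w\|+\|\nabla w\|\le C\|F\|/\im k$. Take $X$ compactly supported and equal to $\nu$ on $\partial\Omega$. The left side of \eqref{rellich} equals
\[
2\re(F,X\cdot\nabla w)-\re(k^2)\int_D(\dv X)|w|^2-2\im(k^2)\im(w,X\cdot\nabla w).
\]
Since $|\im(k^2)|\le2|k|\im k$, each term is at most $C\|F\|^2$ in absolute value. So is the last integral in \eqref{rellich}, and (a) follows.

(b) Now $w$ and its derivatives decay exponentially. Multiply the equation by $x\cdot\nabla\bar w+\bar w$ and use \eqref{rellich} with $X=x$. We obtain
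\begin{equation}\label{mor}
\mathcal B+(P_0w,w)+\omega^2\|w\|^2+2\gamma\im(w,x\cdot\nabla w)=2\re(F,x\cdot\nabla w+w),
\end{equation}
where $\mathcal B=\int_{\partial\Omega}(x\cdot\nu)p(\nu)\partial_\nu w\cdot\partial_\nu\bar w\ge c\|\partial_\nu w\|_{\partial\Omega}^2$.

Extend $w$ by zero to a function in $H^1(\R^3)$, and put
\[
V(t,\xi)=\cT w(t,\xi)=\frac1{2\sqrt2\,\pi}\,\partial_t\int_{x\cdot\xi=t}w,\qquad (t,\xi)\in\R\times S^2 .
\]
The map $\cT$ is an isometry into $L^2(\R\times S^2)$. It transforms $\partial_j$ into $\xi_j\partial_t$, and $x\cdot\nabla+\frac32$ into $t\partial_t+\frac12$. It also maps distributions supported in $\overline{B_{3R}}$ to distributions supported in $\{|t|\le3R\}$. Testing $w$ and $\nabla w$ against functions supported in $B_{3R}$, we therefore get
\begin{equation}\label{Z}
\|\nabla w\|_{B_{3R}}+\omega\|w\|_{B_{3R}}\le CZ,\qquad Z^2=\int_{S^2}\int_{|t|<3R}\big(|\partial_tV|^2+\omega^2|V|^2\big).
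\end{equation}
Write $V=\sum V_j$ according to the orthogonal eigenspaces of $p(\xi)$, with eigenvalues $c_j^2$. The left side of \eqref{mor} becomes
\[
\mathcal B+\sum_j\int_{S^2}\int_\R\Big(c_j^2|\partial_tV_j|^2+\omega^2|V_j|^2+2\gamma\im\big(V_j\cdot t\partial_t\overline{V_j}\big)\Big).
\]
The region $|t|<3R$ contributes at least $cZ^2-C\gamma^2\|w\|^2$.

On each half-line $\pm t>3R$ we have $-c_j^2\partial_t^2V_j=zV_j$. Hence $V_j$ is a multiple of $e^{i\kappa|t|}$, where $\kappa=\kappa_1+i\kappa_2=\sqrt z/c_j$ and $\kappa_2>0$. The integrand there equals $(|z|+\omega^2-2\gamma\kappa_1|t|)|V_j|^2$. The mean of $|t|$ with respect to the weight $|V_j|^2$ is $3R+1/(2\kappa_2)$. Moreover
\[
\gamma\kappa_1/\kappa_2=2c_j^2\kappa_1^2=|z|+\omega^2 .
\]
So the half-line contributes exactly $-6R\gamma\kappa_1\int|V_j|^2dt$. In total, the region $|t|>3R$ contributes at least $-C\omega\gamma\|w\|^2$.

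Finally, $\gamma\le\omega$ and $\gamma\|w\|^2=|\im(F,w)|\le\|F\|\,\|w\|_{B_{3R}}$. Thus \eqref{mor} and \eqref{Z} give $\mathcal B+cZ^2\le C\|F\|Z$, and so $\mathcal B\le C\|F\|^2$.
\end{proof}

Next we continue the data to a disc in the upper half-plane.

\begin{lemma}\label{disc}
There is $\theta\in(0,1)$ with the following property. If $K\ge1$, $|f|_0\le1$ and
\begin{equation}\label{delta}
\int_{K/2}^K\|u(\cdot,k)\|_{\partial\Omega}^2\,dk\le\delta^2,\qquad 0<\delta\le1,
\end{equation}
then $\|u(\cdot,i\tau)\|_D\le CK\delta^\theta$ for all complex $\tau$ with $|\tau-K|\le K/2$.
\end{lemma}

\begin{proof}
Fix an open polygon $Q$ in the upper half-plane that contains the disc $|\zeta-i|\le1/2$. Choose it so that $\overline Q$ meets the real axis exactly in the side $I=[1/2,1]$. For $\im k>0$ the spectral theorem gives
\[
\|\Lambda u(\cdot,k)\|\le(1+|k|)\Big(1+\frac{1+|k|^2}{|k|\im k}\Big).
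\]
By the trace theorem, $\|u(\cdot,K\zeta)\|_{\partial\Omega}\le CK/\im\zeta$ on $\overline Q\setminus I$. The $L^2(\partial\Omega)$-valued function
\[
h(\zeta)=(\zeta-\tfrac12)(\zeta-1)\,u(\cdot,K\zeta)|_{\partial\Omega}
\]
is holomorphic near $\overline Q$ by (P2), and $\|h\|_{\partial\Omega}\le CK$ on $\partial Q\setminus I$.

Let $\zeta$ lie in the disc, and let $\theta_\zeta$ be the harmonic measure of $I$ in $Q$ at $\zeta$. Then $\theta_\zeta\ge\theta>0$. The density of this measure on $I$ is bounded by the Poisson kernel of the half-plane, hence by $C$. Since $\ln\|h\|_{\partial\Omega}$ is subharmonic, Jensen's inequality and \eqref{delta} give
\[
\ln\|h(\zeta)\|_{\partial\Omega}\le\theta_\zeta\ln(C\delta)+(1-\theta_\zeta)\ln(CK).
\]
Thus $\|u(\cdot,K\zeta)\|_{\partial\Omega}\le CK\delta^\theta$. Now apply Lemma \ref{ext}(a).
\end{proof}

To pass from $D$ into $\Omega$ we use H\"ormander's Carleman estimate \cite[Chapter VIII]{Ho}, \cite[Section 3]{LL}. Let $\mathcal Q$ be a second order elliptic operator with smooth real coefficients near the closure of a bounded open set $G$. Let $\psi$ be smooth and have no critical points in $\overline G$. If $\kappa$ is large enough and $\varphi=e^{\kappa\psi}$, then
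\begin{equation}\label{carleman}
\tau^3\|e^{\tau\varphi}V\|_G^2+\tau\|e^{\tau\varphi}\nabla V\|_G^2\le C\|e^{\tau\varphi}\mathcal QV\|_G^2
\end{equation}
for all $V\in C_0^\infty(G)$ and all large $\tau$.

Fix $Y=1+\sqrt{3R+2}$. For a function $w(x,y)$ with $|y|\le Y$, put
\[
[w]_B=\sup_{|y|\le Y}\big(\|w(\cdot,y)\|_{H^2(B)}+\|\partial_yw(\cdot,y)\|_{H^1(B)}\big).
\]

\begin{lemma}\label{uc}
For all smooth $w$ and all $\tau\ge1$,
\[
\|w(\cdot,0)\|_{B_R}\le Ce^{C\tau}\Big(\sup_{|y|\le Y}\|(\partial_y^2-P)w\|_{H^1(B_{2R})}+[w]_A\Big)+Ce^{-\tau}[w]_{B_{2R}} .
\]
\end{lemma}

\begin{proof}
Take $G=B_{2R}\times(-Y,Y)$, $\mathcal Q=\partial_y^2-P$ and $\psi=x_1-y^2$. Apply \eqref{carleman} to $\chi_1(x)\chi_2(y)w$. Here $\chi_1\in C_0^\infty(B_{2R})$ equals $1$ on $B_R$, and $\chi_2\in C_0^\infty(-Y,Y)$ equals $1$ for $|y|\le Y-1$. The commutator terms vanish unless $x\in A$ or $|y|\ge Y-1$. We have $\psi\le-R-2$ where $|y|\ge Y-1$, while $\psi\ge-R-1$ on $B_R\times(-1,1)$. Hence, for large $\tau$,
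\[
\|w\|_{H^1(B_R\times(-1,1))}\le Ce^{C\tau}\big(\|\mathcal Qw\|_G+\|w\|_{H^1(A\times(-Y,Y))}\big)+Ce^{-c\tau}\|w\|_{H^1(G)} .
\]
Take the trace at $y=0$ and rescale $\tau$. For bounded $\tau$ the claim is trivial.
\end{proof}

The following Poincar\'e inequality is the key step. What matters in it is the factor $J^{-2J}$.

\begin{lemma}\label{poincare}
If $\phi$ belongs to all the spaces $H^l(\R^3)$ and $J\ge1$ is an integer, then
\[
\|\phi\|\le C^J\Big(\max_{0\le j\le J+1}J^{-2j}\|P^j\phi\|_D+J^{-2J}\|\Lambda^{2J+3}\phi\|\Big).
\]
\end{lemma}

\begin{proof}
Denote the two terms in the parentheses by $\beta_1$ and $\beta_2$. Put
\[
w=\sum_{j=0}^J\frac{y^{2j}}{(2j)!}P^j\phi,\qquad\text{so that}\qquad(\partial_y^2-P)w=-\frac{y^{2J}}{(2J)!}P^{J+1}\phi .
\]
Since $(2J)!\ge(2J/e)^{2J}$, we have $\|(\partial_y^2-P)w\|_{(1)}\le C^J\beta_2$.

Let $0\le j\le J$. Interior elliptic regularity in $D$ gives $\|P^j\phi\|_{H^2(A)}\le CJ^{2j+2}\beta_1$. Splitting the spectrum of $\Lambda$ at $J$ gives
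\[
\|P^j\phi\|_{(2)}\le C\|\Lambda^{2j+2}\phi\|\le CJ^{2j+2}(\|\phi\|+\beta_2).
\]
Since $\sum_n(YJ)^n/n!=e^{YJ}$, it follows that $[w]_A\le C^J\beta_1$ and $[w]_{B_{2R}}\le C^J(\|\phi\|+\beta_2)$. Also $\|\phi\|\le\beta_1+C\|w(\cdot,0)\|_{B_R}$. So Lemma \ref{uc} yields
\[
\|\phi\|\le C^Je^{C\tau}(\beta_1+\beta_2)+C^Je^{-\tau}\|\phi\| .
\]
Take $\tau$ to be a large constant multiple of $J$ and absorb the last term.
\end{proof}

Let $\Pi_L$ be the spectral projector of $\Lambda$ onto $[1,L]$, applied to both components of a pair.

\begin{lemma}\label{cont}
Under the assumptions of Lemma \ref{disc}, for every $L\ge K$,
\begin{equation}\label{extrap}
|\Pi_Lf|_0\le\Big(\frac{CL}K\Big)^{CL}\delta^\theta+Ce^{-L}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\cA(v_0,v_1)=(v_1,-Pv_0)$. This operator commutes with functions of $P$, and $\cA^2=-P$ and $|\cA v|_l\le|v|_{l+1}$. For $\re\tau>0$ we have $(\tau-\cA)^{-1}=(\tau^2+P)^{-1}(\tau+\cA)$. As $K\ge1$, this gives $|(K-\cA)^{-1}v|_{l+1}\le2|v|_l$. For $h=(-f_0,f_1)$ it also gives
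\begin{equation}\label{resA}
(\tau-\cA)^{-1}h=\big(u(\cdot,i\tau),\ \tau u(\cdot,i\tau)+f_0\big).
\end{equation}

Let $J\ge L$ be an integer, and put $m=2J+4$ and $\Phi=(K-\cA)^{-m}h$. Then $|\Phi|_m\le2^m$. For $0\le j\le J+1$,
\[
\cA^{2j}\Phi=-\frac1{2\pi i}\oint_{|\tau-K|=K/2}\frac{\tau^{2j}}{(K-\tau)^m}(\tau-\cA)^{-1}h\,d\tau .
\]
For $j=0$ this is Cauchy's formula for a derivative of the resolvent. The other cases follow because $(\tau^{2j}-\cA^{2j})(\tau-\cA)^{-1}h$ is a polynomial in $\tau$ of degree less than $m-1$.

Let $\phi$ be either component of $\Phi$. Since $f_0=0$ in $D$, \eqref{resA} and Lemma \ref{disc} give
\[
\|P^j\phi\|_D\le C^JK^{2j+3-m}\delta^\theta\le C^JJ^{2j}K^{-2J}\delta^\theta .
\]
Also $\|\Lambda^{2J+3}\phi\|\le2^m$. By Lemma \ref{poincare}, $|\Phi|_0\le C_1^J(K^{-2J}\delta^\theta+J^{-2J})$. On the range of $\Pi_L$ the norm of $K-\cA$ is at most $2L$. Hence
\[
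|\Pi_Lf|_0=|(K-\cA)^m\Pi_L\Phi|_0\le16L^4\Big(\Big(\frac{4C_1L^2}{K^2}\Big)^J\delta^\theta+\Big(\frac{4C_1L^2}{J^2}\Big)^J\Big).
\]
Choose $J=\lceil C_2L\rceil$ with $C_2\ge2$ and $C_2^2\ge4eC_1$. This gives \eqref{extrap}.
\end{proof}

Use \eqref{extrap} with $K=1$ and large $L$, together with $|f|_{-1}\le|\Pi_Lf|_0+L^{-1}|f|_0$. By Young's inequality and homogeneity, for each $\kappa>0$,
\begin{equation}\label{compact}
|f|_{-1}\le\kappa|f|_0+C_\kappa\,\cE(f;\tfrac12,1).
\end{equation}
This removes the lower order term in the Lipschitz estimate, to which we now turn.

\begin{lemma}\label{lip}
If $\Omega$ is star-shaped or the medium is nontrapping, then
\[
|f|_r\le C\big(\cE(f;\tfrac12,K)+K^{r-s}|f|_s\big).
\]
\end{lemma}

\begin{proof}
Write $\cE_1=\cE(f;\frac12,K)$. Let $\Pi$ be the spectral projector of $\sqrt P$ onto $\{1<\sigma<K/2\}$. Then $|f|_r\le|\Pi f|_r+C|f|_{-1}+CK^{r-s}|f|_s$. By \eqref{compact} it is enough to prove
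\begin{equation}\label{band}
|\Pi f|_r\le C(\cE_1+|f|_{-1}).
\end{equation}

\emph{Star-shaped domains.} Let $k\ge1$ and $g=f_1+ikf_0$. Apply Lemma \ref{ext}(b) to $(P-k^2-i\gamma)^{-1}g$ and let $\gamma\to0$. By (P2) we get $\|u\|_{D\cap B_{3R}}\le C\|u\|_{\partial\Omega}$. Caccioppoli's inequality gives $\|\nabla u\|_A\le Ck\|u\|_{D\cap B_{3R}}$. So \eqref{flux} implies
\begin{equation}\label{fluxD}
\im(u,g)\le Ck\|u\|_{\partial\Omega}^2 .
\end{equation}
Since $P$, $f_0$ and $f_1$ are real, $(\cR(k)f_0,f_1)=(\cR(k)f_1,f_0)$. Therefore
\[
(u,g)=(\cR(k)f_1,f_1)+k^2(\cR(k)f_0,f_0).
\]
Stone's formula and \eqref{fluxD} now give
\[
\tfrac12|\Pi f|_r^2\le\|\Lambda^{r-1}\Pi f_1\|^2+\|\Lambda^{r-1}\sqrt P\,\Pi f_0\|^2\le\frac2\pi\int_1^K(1+k^2)^{r-1}k\im(u,g)\,dk\le C\cE_1^2 .
\]

\emph{Nontrapping media.} Let $\chi\in C_0^\infty(-1,1)$ be even, with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. With $U$ from \eqref{U}, put
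\[
b(k)=(1+k^2)^{r/2}(1-\chi(k))\chi(k/K),\qquad\check b(t)=\frac1{2\pi}\int b(k)e^{-ikt}dk,\qquad W=\check b*(1_{t>0}U).
\]
The function $W$ solves $\partial_t^2W+P_0W=0$ in $D\times\R$, and its Sobolev norms in $x$ grow at most linearly in $t$. On $\partial\Omega$ its Fourier transform is $b(k)u(\cdot,k)$. Hence $\|W\|_{\partial\Omega\times\R}\le\cE_1$.

We have $|b^{(j)}(k)|\le C_j(1+|k|)^{r-j}$ uniformly in $K$. So, uniformly in $K$, the function $\chi\check b$ is bounded in $H^{-r-1}(\R)$ and $(1-\chi)\check b$ is bounded in the Schwartz space. If $\beta$ ranges over a bounded subset of the Schwartz space, one integration by parts in \eqref{U} gives
\[
\Big\|\int_0^{\pm\infty}\beta(t)U(t)\,dt\Big\|\le C|f|_{-1}.
\]
Let $I=[T+1,T+2]$. Since $\check b*U=b(\sqrt P)U$, we conclude that
\begin{align}
\|W(t)\|+\|\partial_tW(t)\|&\le C|f|_{-1},&&-2\le t\le-1,\label{W1}\\
\|W(t)-b(\sqrt P)U(t)\|&\le C|f|_{-1},&&t\in I,\label{W2}\\
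\|W(t)\|_\Omega&\le C|f|_{-1},&&t\in I.\label{W3}
\end{align}
In \eqref{W3} the contribution of $\chi\check b$ is estimated by the nontrapping condition. By the closed graph theorem, that condition bounds every Sobolev norm of $U$ on $\Omega\times(T,T+3)$ by a multiple of $|f|_{-1}$.

Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le-2$ and $\zeta=1$ for $t\ge-1$. Apply Lemma \ref{ext}(a) to the Fourier--Laplace transform of $\zeta W$ on the line $\im k=1$. Plancherel's theorem and \eqref{W1} give
\[
\|e^{-t}\zeta W\|_{D\times\R}\le C\big(\|e^{-t}\zeta W\|_{\partial\Omega\times\R}+\|e^{-t}(2\zeta'\partial_tW+\zeta''W)\|_{D\times\R}\big)\le C(\cE_1+|f|_{-1}).
\]
With \eqref{W2} and \eqref{W3} this yields $\|b(\sqrt P)U\|_{\R^3\times I}\le C(\cE_1+|f|_{-1})$. For $\sigma\ge1$ we have $\int_I|\alpha_0\cos\sigma t+\alpha_1\sin\sigma t|^2dt\ge c(|\alpha_0|^2+|\alpha_1|^2)$. Also $b(\sigma)=(1+\sigma^2)^{r/2}$ for $1<\sigma<K/2$. So the spectral theorem gives \eqref{band}.
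\end{proof}

The lower bound needs an estimate for the direct problem that allows trapping. For scalar equations such estimates are due to Burq \cite{Bu}. We give a proof that extends to elasticity.

\begin{lemma}\label{burq}
For $g\in C_0^\infty(\Omega)$ and $k>0$ we have $\|\cR(k)g\|_{H^2(B_R)}\le Ck^{-2}e^{Ck}\|g\|_{(1)}$.
\end{lemma}

\begin{proof}
Since $\|\cR(i\tau)\|\le\tau^{-2}$ for $\tau>0$, a pole at zero has order at most two. So (P2) settles bounded $k$, and we may assume that $k$ is large. Put $v=\cR(k)g$ and $X=\|v\|_{H^2(B_R)}$. Apply Lemma \ref{uc} to $\cosh(ky)v$ with $\tau=(Y+1)k$. Together with the interior estimate $X\le C(k^2\|v\|_{B_{2R}}+\|g\|)$, this gives
\begin{equation}\label{in}
X\le e^{C_1k}\big(\|g\|_{(1)}+\|v\|_{H^2(A)}\big).
\end{equation}

For $\varrho>R/4$, expansion in spherical harmonics gives
\[
S(\varrho):=\int_{|x|=\varrho}|v|^2=\sum_{l\ge0}S_lQ_l(k\varrho),\qquad S_l\ge0,\quad\sum_lS_l=\|v_\infty\|_{S^2}^2 .
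\]
Here $Q_l(t)=|t\,h_l^{(1)}(t)|^2$, and $h_l^{(1)}$ is the spherical Hankel function. By \cite[\S10.49(iv)]{DLMF},
\[
Q_l(t)=\sum_{j=0}^lq_jt^{-2j},\qquad q_0=1,\quad\frac{q_{j+1}}{q_j}=\frac{2j+1}{2j+2}(l+j+1)(l-j).
\]
In particular $S$ is nonincreasing. Put $t=kR/3$, and fix a number $n\ge4R/3$.

If $l\le nk$, the bound $q_j\le(l+1)^{2j}$ gives $Q_l(2t)\le e^{C_nk}$. If $l>nk$, then $q_{j+1}/q_j\ge3l^2/8\ge4t^2$ for $j\le l/2$. So the largest term of $Q_l(2t)$ has $j\ge l/2$, and
\[
Q_l(2t)\le(l+1)2^{-l}Q_l(t)\le e^{-nk/2}Q_l(t).
\]
It follows that $S(2R/3)\le e^{C_nk}\|v_\infty\|_{S^2}^2+e^{-nk/2}S(R/3)$. By monotonicity of $S$ and interior regularity, $\|v\|_{H^2(A)}^2\le Ck^4S(2R/3)$ and $S(R/3)\le C\|v\|^2_{B_{R/3}\setminus B_{R/4}}$. Therefore
\begin{equation}\label{out}
\|v\|_{H^2(A)}\le Ck^2\big(e^{C_nk}\|v_\infty\|_{S^2}+e^{-nk/4}\|v\|_{B_{R/3}\setminus B_{R/4}}\big).
\end{equation}
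The last norm is at most $X$, and $\|v_\infty\|^2_{S^2}\le C\|g\|X$ by \eqref{flux}. Substitute \eqref{out} into \eqref{in} and take $n>4C_1+4$. Absorbing the terms that contain $X$ gives $X\le e^{Ck}\|g\|_{(1)}$.
\end{proof}

We can now prove the acoustic theorems. By homogeneity we take $M=1$.

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(a)}, {\rm(b)} and Theorem \ref{thm3}{\rm(a)}]
The space $C_0^\infty(\Omega)$ is dense in the space of elements of $H^l(\R^3)$ supported in $\overline\Omega$ \cite[Theorem 3.29]{Mc}. We shall use only the data with $\frac12\le k\le K$, and these depend continuously on $f$ by (P2). So we may assume $f_0,f_1\in C_0^\infty(\Omega)$.

Suppose first that $E\ge C_0K$, where $C_0$ is large. Then $\varepsilon\le2e^{-E}\le1$, and \eqref{delta} holds with $\delta=\varepsilon$. Let $C_3\ge1$ be the constant in \eqref{extrap}, and put $L=\theta N/(2C_3)$. If $C_0$ is large enough, then $L\ge K$. Since $C_3L\le E$,
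\[
(C_3L/K)^{C_3L}\le\exp\big(C_3L\ln(e+E/K)\big)=e^{\theta E/2}.
\]
Lemma \ref{cont} and the inequality $L\le E$ now give
\[
|f|_r\le L^r|\Pi_Lf|_0+L^{r-s}\le CL^r\big(e^{-\theta E/2}+e^{-L}\big)+L^{r-s}\le CN^{r-s}.
\]
Only the band $(K/2,K)$ was used, so this proves Theorem \ref{thm3}(a).

If $C_0\le E<C_0K$, apply the same result with $E/C_0$ in place of $K$. It gives $|f|_r\le CE^{r-s}\le CN^{r-s}$. If $E<C_0$, then $N<C_0$ and \eqref{log} follows from $|f|_r\le1$. This proves \eqref{log}.

The bound \eqref{main} follows from \eqref{log} when $N\ge K$, and from Lemma \ref{lip} when $N<K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(c)} and Theorem \ref{thm3}{\rm(b)}]
We use the functional calculus based on finite propagation speed \cite{CGT}. Fix a ball $B(x_0,2d)$ whose closure lies in $\Omega$, and put $\alpha=d/(4c_*)$. Let $g\in C_0^\infty(B(x_0,d))$ be real. Let $F$ be an even entire function of exponential type at most $4\alpha$, with $0\le F\le1$ on $\R$.

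For $\im k>0$ put $G_k(\sigma)=(F(\sigma)-F(k))/(\sigma^2-k^2)$. By the Paley--Wiener theorem, $G_k$ is a superposition of the functions $\cos t\sigma$ with $0\le t\le4\alpha$. By (P3), $G_k(\sqrt P)g\in C_0^\infty(B(x_0,2d))$. The identity
\[
F(\sqrt P)g=F(k)g+(P-k^2)G_k(\sqrt P)g
\]
shows that $f=(0,F(\sqrt P)g)$ is a smooth source. It also shows that
\begin{equation}\label{filter}
u(\cdot,k)=F(k)\cR(k)g\quad\text{near }\partial\Omega .
\end{equation}
By (P2), this equality extends to $k>0$.

Write $\sinc t=(\sin t)/t$. For an integer $m\ge2$ put
\[
\eta(\sigma)=1-\sinc^2\frac{\alpha\sigma}m,\qquad F=\sum_{j=m}^{2m}\binom{2m}j\eta^j(1-\eta)^{2m-j}.
\]
This polynomial in $\eta$ is a maximally flat filter \cite{He}. It is the probability of at least $m$ successes in $2m$ trials with success probability $\eta$. So $0\le F\le1$ and $F\le(4\eta)^m$ on $\R$, and $F\ge\frac12$ where $\eta\ge\frac12$. The type of $F$ is at most $4\alpha$. Since $1-\sinc^2t\le t^2$, we get
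\begin{equation}\label{F}
F(\sigma)\le(2\alpha\sigma/m)^{2m}\quad(\sigma\ge0),\qquad F(\sigma)\ge\tfrac12\quad(\sigma\ge2m/\alpha).
\end{equation}

Take $g=g_0(x)\cos(Lx_1)$, where $0\ne g_0\in C_0^\infty(B(x_0,d))$ is real and fixed. For each fixed $l$, $\|\Lambda^lg\|$ is comparable to $L^l$ when $L$ is large. The part of $\Lambda^{r-1}g$ with spectrum in $\{\sigma\le2m/\alpha\}$ has norm at most
\[
Cm\|\Lambda^{r-2}g\|\le C(m/L)\|\Lambda^{r-1}g\| .
\]
Let $L$ be a large constant multiple of $m$, so that this is at most $\frac12\|\Lambda^{r-1}g\|$. Then \eqref{F} gives $|f|_r\ge cm^{r-1}$ and $|f|_s\le C_4m^{s-1}$. Thus $\tilde f=f/(C_4m^{s-1})$ satisfies
\[
|\tilde f|_s\le1,\qquad|\tilde f|_r\ge cm^{r-s}.
\]
We have $m^{1-s}\|g\|_{(1)}\le Cm^2$, and $k^{-2}F(k)\le Cm^{-2}(2\alpha K/m)^{2m-2}$ for $0<k<K$. So \eqref{filter} and Lemma \ref{burq} give
\[
\cE(\tilde f)\le e^{C_5K}(2\alpha K/m)^{2m-2}.
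\]

Choose $m=\lceil C_6(K+N)\rceil$ with $C_6\ge\max(2e\alpha,\,2C_5+2)$, and put $t=E/K$. Since $\ln(e+t)\le(e+t)^{1/2}$,
\[
\frac m{2\alpha K}\ge e+\frac t{\ln(e+t)}\ge(e+t)^{1/2}.
\]
Also $2m-2\ge m$ and $m\ln(e+t)\ge C_6(K+E)$. Hence
\[
\cE(\tilde f)\le\exp\big(C_5K-\tfrac12C_6(K+E)\big)\le e^{-E}\le\varepsilon .
\]
This proves \eqref{lower}.

Now let the medium be homogeneous, and consider the fixed source $(0,g_0)$. By Huygens' principle, the restriction of its wave $U$ to $\partial\Omega\times(0,\infty)$ is smooth and compactly supported in $t$. So $\cE((0,g_0))\le C$ uniformly in $K$. If $\varepsilon\le1$, the source $c\varepsilon(0,g_0)$ satisfies both constraints and has $|\cdot|_r$-norm at least $c\varepsilon$. Of this source and $\tilde f$, choose the one with the larger norm. This completes Theorem \ref{thm1}(c).

For Theorem \ref{thm3}(b) take $g=g_0$ and $F(\sigma)=\sinc^{2m}(\alpha\sigma/m)$, with $m=\lfloor\alpha K/(2e)\rfloor$. Then $F(k)\le e^{-2m}$ for $k\ge K/2$, so \eqref{filter} gives $\cE(f;K/2,K)\le Ce^{-2m}$. Moreover $|f|_s\le C$. As $K\to\infty$ we have $F\to1$ pointwise, so $|f|_r\to|(0,g_0)|_r>0$. It remains to multiply $f$ by a constant.
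\end{proof}

\section{Increasing stability for elastic waves}\label{el}

Now let $P$ be the operator \eqref{Lame}. Dividing $\rho,\lambda,\mu$ by one constant, we may assume that $\rho=1$ in $D$. The operator $P$ is real and strongly elliptic, and it is self-adjoint and nonnegative in $L^2(\R^3,\rho\,dx)$. So (P1) and the interior elliptic estimates hold.

If $3\lambda+2\mu>0$, then (P3) follows from the energy inequality in cones. In a homogeneous medium the fundamental solution of $\partial_t^2+P$ is supported in $c_st\le|x|\le c_pt$. This gives both (P3) and Huygens' principle.

Lemma \ref{ext} has already been proved for systems. It remains to check Lemma \ref{uc}, property (P2), the relation \eqref{flux} and Lemma \ref{burq}. For the first we use the reduction to a principally diagonal system from \cite{EINT}.

\begin{lemma}\label{ucel}
Lemma \ref{uc} holds for the operator \eqref{Lame}.
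\end{lemma}

\begin{proof}
Put ${\bf h}=(\partial_y^2-P){\bf w}$ and ${\bf W}=({\bf w},\dv{\bf w},\curl{\bf w})$. We have
\[
-P{\bf w}=c_s^2\Delta{\bf w}+(c_p^2-c_s^2)\nabla\dv{\bf w}+\rho^{-1}\big((\dv{\bf w})\nabla\lambda+(\nabla{\bf w}+\nabla{\bf w}^T)\nabla\mu\big).
\]
Apply $\dv$ and $\curl$ to this formula. Second derivatives of ${\bf w}$ occur in the lower order terms only through $\nabla\dv{\bf w}$, $\nabla\curl{\bf w}$ and $\Delta{\bf w}=\nabla\dv{\bf w}-\curl\curl{\bf w}$. Hence
\begin{align*}
(\partial_y^2+c_s^2\Delta){\bf w}&={\bf h}+\mathcal L_1{\bf W},\\
(\partial_y^2+c_p^2\Delta)\dv{\bf w}&=\dv{\bf h}+\mathcal L_2{\bf W},\\
(\partial_y^2+c_s^2\Delta)\curl{\bf w}&=\curl{\bf h}+\mathcal L_3{\bf W},
\end{align*}
where the $\mathcal L_j$ are first order operators in $x$ with smooth coefficients.

For large $\kappa$, \eqref{carleman} holds with the same weight for both scalar operators on the left. Apply it to the seven components of $\chi_1\chi_2{\bf W}$ and add the results. For large $\tau$ the terms $\mathcal L_j(\chi_1\chi_2{\bf W})$ are absorbed by the left side. The rest of the proof of Lemma \ref{uc} applies to ${\bf W}$, because $\|{\bf W}\|_{H^1(B\times(-Y,Y))}\le C[{\bf w}]_B$ for $B=A$ and $B=B_{2R}$.
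\end{proof}

Let ${\bf v}$ be a radiating solution of $(P-k^2){\bf v}={\bf g}$, where $k>0$ and ${\bf g}\in C_0^\infty(\Omega)$. In $D$ write
\begin{equation}\label{split}
{\bf v}={\bf v}_p+{\bf v}_s,\qquad{\bf v}_p=-c_p^2k^{-2}\nabla\dv{\bf v}.
\end{equation}
The Cartesian components of ${\bf v}_p$ and ${\bf v}_s$ are radiating solutions of Helmholtz equations with wave numbers $k/c_p$ and $k/c_s$. The far field of ${\bf v}_p$ is radial and that of ${\bf v}_s$ is tangential. So Betti's formula gives the following version of \eqref{flux}:
\begin{equation}\label{fluxel}
k\big(c_p\|{\bf v}_{p,\infty}\|_{S^2}^2+c_s\|{\bf v}_{s,\infty}\|_{S^2}^2\big)=\im({\bf v},{\bf g})\le C\|{\bf v}\|_A\|\nabla{\bf v}\|_A .
\end{equation}

\begin{lemma}\label{resel}
Property {\rm(P2)} and Lemma \ref{burq} hold for the operator \eqref{Lame}.
\end{lemma}

\begin{proof}
The radiating fundamental matrix of $P_0-k^2$ is entire in $k$; see the formula in \cite[Section 3]{EI}. Also $P=P_0$ outside a compact set. The standard construction, which glues the free resolvent to the resolvent of $P$ at a fixed nonreal point and applies the analytic Fredholm theorem \cite[Section 4.2]{DZ}, therefore gives the meromorphic continuation.

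Suppose there is a pole at some $k>0$. Its leading Laurent coefficient produces a nonzero radiating solution of $(P-k^2){\bf v}=0$. By \eqref{fluxel} both far fields vanish, so ${\bf v}=0$ in $D$ by Rellich's lemma. Apply Lemma \ref{ucel} to $\cosh(ky){\bf v}$ and let $\tau\to\infty$. We get ${\bf v}=0$, a contradiction. Negative $k$ are handled by complex conjugation. This proves (P2).

In the proof of Lemma \ref{burq}, the bound \eqref{in} now follows from Lemma \ref{ucel}. The proof of \eqref{out} applies to each Cartesian component of ${\bf v}_p$ and ${\bf v}_s$, with $k/c_p$ or $k/c_s$ in place of $k$. For large $k$, \eqref{split} bounds the $L^2$ norms of these components on $B_{R/3}\setminus B_{R/4}$ by $CX$. By \eqref{fluxel}, the squared norms of their far fields are at most $C\|{\bf g}\|X$. The proof ends as before, with $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} and of Theorem \ref{thm3} for elastic waves]
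Lemmas \ref{disc}, \ref{poincare}, \ref{cont} and \ref{lip} use only the following facts: $P$ is real, self-adjoint and nonnegative; (P1) and (P2); interior elliptic estimates; the inequality in \eqref{flux}; and Lemmas \ref{ext} and \ref{uc}. All of these have now been established for \eqref{Lame}. So those four lemmas hold, and the upper bounds follow as in Section \ref{ac}.

The lower bounds use in addition (P3), Lemma \ref{burq} and, in a homogeneous medium, Huygens' principle. Their proofs apply with $g_0$ multiplied by a constant unit vector.
\end{proof}

\section{Conclusion}\label{concl}

For homogeneous media the order of stability is now known in the whole range of $K$, $\varepsilon$ and smoothness. Since Lemma \ref{burq} controls the $H^2$ norm, \eqref{lower} remains true if first derivatives of $u$ on $\partial\Omega$ are added to the data.

One case is not settled: a trapping medium in a domain that is not star-shaped, with $E$ much smaller than $K$. There we have proved \eqref{log}, but we do not know whether \eqref{main} holds for Dirichlet data alone. With Cauchy data the restriction disappears. Indeed, Green's formula in $\Omega$ gives
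\[
\im(u,g)\le k\big(\|u\|_{\partial\Omega}^2+k^{-2}\|\partial_\nu u\|_{\partial\Omega}^2\big),
\]
which can replace \eqref{fluxD}. So if $s\ge1$ and $\int_0^K(1+k^2)^{r-1}\|\partial_\nu u\|_{\partial\Omega}^2dk$ is added to $\cE(f)^2$, then \eqref{main} holds for every medium and every $\Omega$. For elastic waves $\partial_\nu u$ is replaced by the traction.

Our constants are not explicit. It would be useful to compute them for a ball, and to locate the value of $E/K$ at which the band $(K/2,K)$ begins to determine the source stably. Data on a part of $\partial\Omega$ and nonsmooth media are further natural problems.

\end{document}
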